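\documentclass[11pt, letterpaper]{article}
\usepackage{paralist, fullpage, amsmath, amssymb, algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\;\;\;\hbox{\vrule width 8pt height 8pt depth 0pt}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:~~}}{\qed\medskip}

\title{PAC Quasi-automatizability of Resolution by a Single Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of testing a query formula against an unknown distribution,
given examples in which each bit is hidden independently at random. Juba (2013)
showed that if the distribution has a ``correlation gap,'' as the uniform
distribution on any affine subspace does, then quasipolynomial time suffices to
distinguish queries that are often satisfied from queries that have a short
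resolution refutation from learnable premises. We give a short, self-contained
proof of this theorem with the same parameters. The original argument sorts the
clauses of the refutation into three kinds and then builds a new, narrow
refutation by induction. We instead fill in the hidden bits of each example by
one round of unit propagation on the learned clauses. With high probability, the
extended example restricts the original refutation to a narrow one.
\end{abstract}

\section{Introduction}

Rules that are learned from data hold only approximately, and Valiant's
{\em PAC-Semantics}~\cite{valiant00} provides a way to account for the
conclusions drawn from them. When the examples are complete, a proposed
conclusion can simply be evaluated on them. When they are incomplete, some
reasoning is needed. Khardon and Roth~\cite{kr97,kr99} showed that learning and
reasoning can be easier together than apart. Juba~\cite{juba13} then gave a
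general method for the combined task: plug each partial example into the query,
search for a proof of what remains, and count the successes.

This method needs an efficient proof search algorithm, and general (dag-like)
resolution is unlikely to have one. Atserias and M\"uller~\cite{am20} showed that
automatizing resolution is NP-hard, so that even a quasipolynomial time algorithm
would put NP in quasipolynomial time. Nevertheless, Juba~\cite{juba-arxiv} had
shown that resolution {\em is} quasi-automatizable in PAC-Semantics, provided
that bits are hidden independently and the distribution has a {\em correlation
gap}. Roughly, this means that after conditioning on a few bits, every other bit
is either almost determined or far from determined. Our purpose here is to give
a simpler proof of that result.\footnote{%
See also Juba's later conference paper~\cite{juba15}. Our comparisons and
numbered references are to the arXiv text~\cite{juba-arxiv}; we have not
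consulted the conference paper.}

\subsection{A closer look at the proof}

We first state the theorem in its general form. The terminology is reviewed in
Section~\ref{setting}. Throughout, there are $n\geq 2$ variables, and $|\varphi|$
is the number of clauses of $\varphi$.

\begin{theorem}[Main theorem, cf. {\cite[Theorem 19]{juba-arxiv}}]\label{main}
For a size bound $p=p(n)$ and $\mu,\beta,\epsilon,\gamma,\delta\in(0,1)$, put
\[
w=\frac{1}{\mu\beta}\ln\frac{p\ln(2/\delta)}{\gamma^2\delta}
\qquad\text{and}\qquad
\eta_0=\frac{\gamma}{4n(2n+1)^w}.
\]
Let $D$ have a width-$w$ $(\beta,1-\eta_0)$ correlation gap, and let $\varphi$ be
a CNF for which either
\begin{compactitem}
\item $\varphi$ is true under $D$ with probability at least $\epsilon+2\gamma$, or
\item some $\psi_0\wedge\psi_1\wedge\varphi$ has a resolution refutation of size
at most $p$, where
\begin{compactitem}
\item $\psi_0$ is a CNF whose clauses are each $(1-\eta_0)$-valid, and
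\item $\psi_1$ is a CNF that is witnessed true under $M_\mu(D)$ with probability
at least $1-\epsilon+2\gamma$.
\end{compactitem}
\end{compactitem}
There is an algorithm that, from $\varphi$, the parameters, and examples from
$M_\mu(D)$, identifies the case with probability at least $1-\delta$ in time
$|\varphi|\cdot n^{O(\frac{1}{\mu\beta}\log\frac{p}{\gamma\delta})}$.
\end{theorem}

The factor $|\varphi|$ pays for reading the query and is left implicit
in~\cite{juba-arxiv}. The version for affine distributions in the introduction
of that paper is the case $\beta=1/2$, with $\gamma$ halved.

Under the uniform distribution the theorem is easy, as Juba observes. A partial
example is then a random restriction, so, as in the lower bound method of Beame
and Pitassi~\cite{bp96}, it satisfies all the wide clauses of a short refutation
with high probability. What remains is narrow and can be found by exhaustive
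search. Correlations spoil this argument. If $D$ is uniform on $\{0^n,1^n\}$,
for instance, then half of the time the clause $x_1\vee\cdots\vee x_n$ is false
and retains about $(1-\mu)n$ literals. Juba's remedy is to change the refutation.
He learns the narrow clauses that are almost always true, and distinguishes three
kinds of lines: those with a long balanced subclause, those with many literals
implied to be true, and the rest. Two separate lemmas dispose of the first two
kinds. The remaining axioms are shortened with the learned clauses, and an
induction rebuilds the refutation, alternately doubling and reducing the width.

We change the restriction instead. In the example above, as soon as one $x_i$ is
seen to be $0$, the learned clauses $x_i\vee\neg x_j$ become unit clauses that
reveal all the other bits. In general, we extend each example by the unit clauses
that it produces. To see that this suffices, we scan a clause from left to right
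and skip any literal that is predicted to be false by the false literals we have
already {\em seen}. Every literal that we do not skip has probability at least
$\mu\beta$ of being visibly true, so a clause that survives has only a few of
them. Every literal that we do skip is removed by the extended example. Thus the
argument for the uniform distribution applies again, with no classification of
lines and no new refutation to construct.

The plan of learning narrow clauses and then counting refuted examples is
Juba's, as is the insight that the troublesome literals are those predicted to be
false by short rules. Our Lemma~\ref{scan} is an adaptive version of his
calculation for balanced clauses~\cite[Lemma 15]{juba-arxiv}, and our
Lemma~\ref{learn} is essentially his Lemma 18. Using learned rules to predict
hidden values goes back to Valiant~\cite{valiant00} and
Michael~\cite{michael10,michael14}, and the closing discussion of~\cite{juba13}
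suggests that such guessing might help when the masks are independent of the
examples. What we add is the observation that one round of it makes the whole
refutation narrow. The only result that we use without proof is Hoeffding's
inequality.

\section{The setting: background and approach}\label{setting}

\paragraph{PAC-Semantics.}
Fix a distribution $D$ on $\{0,1\}^n$. A formula is {\em $(1-\eta)$-valid} if it
is true under $D$ with probability at least $1-\eta$. A {\em clause} is a
disjunction of literals on distinct variables, which we also view as a set. Its
{\em width} $|C|$ is its number of literals, and a {\em unit clause} has width
one. The empty clause $\bot$ is false. There are at most $(2n+1)^k$ clauses of
width at most $k$.

\begin{definition}[Correlation gap~\cite{juba-arxiv}]
$D$ has a {\em width-$w$ $(\beta,1-\eta)$ correlation gap} if the following holds
after conditioning on any conjunction of at most $w$ literals (possibly none)
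that has positive probability: each variable either takes both values with
probability at least $\beta$, or takes one value with probability at least
$1-\eta$.
\end{definition}

An {\em affine distribution} is uniform on an affine subspace of
$\mathbb{F}_2^n$. Conditioning on literals yields another such distribution, in
which every variable is constant or unbiased. Affine distributions therefore
have a $(1/2,1)$ correlation gap at every width.

We will only use the following one-sided form of the gap, for an integer $k\geq 1$:
\begin{equation}\label{gap}\tag{$*$}
\text{for every clause $B\vee\ell$ of width at most $k$,}\quad
B\vee\neg\ell\text{ is $(1-\eta)$-valid}\quad\text{or}\quad
\Pr[\ell\mid\neg B]\geq\beta .
\end{equation}
Here $\ell$ is a literal not in $B$. If $\Pr[\neg B]=0$, the first alternative
holds.

\paragraph{Partial assignments.}
An {\em example} $\rho\in\{0,1,*\}^n$ from $M_\mu(D)$ is generated by drawing $x$
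from $D$ together with an independent {\em mask}, which reveals each bit of $x$
independently with probability $\mu$ and hides the others behind the symbol $*$.

\begin{definition}[Witnessing and restriction]
Let $\sigma\in\{0,1,*\}^n$. A clause is {\em witnessed true} on $\sigma$ if
$\sigma$ sets one of its literals to true, and {\em witnessed false} if $\sigma$
sets all of them to false. A CNF is witnessed true if all of its clauses are. If
a clause $C$ is not witnessed true, $C|_\sigma$ is the subclause of literals that
$\sigma$ leaves unset. For a CNF or sequence of clauses $F$, we obtain
$F|_\sigma$ by dropping the clauses that are witnessed true and replacing each
other clause $C$ by $C|_\sigma$.
\end{definition}

We estimate probabilities with Hoeffding's inequality~\cite{hoeffding63}: the
average of $m$ independent random variables with values in $[0,b]$ exceeds its
expectation by $t$ or more with probability at most $e^{-2mt^2/b^2}$, and the
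same bound holds for falling short by $t$ or more.

\paragraph{Resolution.}
A {\em resolution refutation} of a CNF $F$ is a sequence of clauses ending in
$\bot$. Each is a clause of $F$ (an {\em axiom}), or contains an earlier clause
({\em weakening}), or has the form $A\vee A'$ for earlier clauses $A\vee y$ and
$A'\vee\neg y$ ({\em cut}).\footnote{%
Nothing is gained by allowing tautological lines. They can all be deleted, since
a cut with a tautological premise yields either a tautology or a weakening of the
other premise.}
Its {\em size} is the number of clauses, and its {\em width} is that of its
widest clause. Only unsatisfiable formulas have refutations. Following
Galil~\cite{galil77}, we can test for a refutation of width at most $k$ in time
$|F|\cdot\mathrm{poly}((2n+1)^k)$, by closing the narrow axioms under the two
rules within the clauses of width at most $k$. We also need a standard fact.

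\begin{proposition}\label{closed}
If $\Pi$ refutes $F$, then $\Pi|_\sigma$ refutes $F|_\sigma$.
\end{proposition}
\begin{proof}
The line $\bot$ survives, and surviving axioms and weakenings remain axioms and
weakenings. Suppose that the conclusion $A\vee A'$ of a cut on $y$ survives. If
$y$ is unset, both premises survive and the step is still a cut. If $y$ is set,
say to false, then $A\vee y$ survives as $A|_\sigma$ and the step becomes a
weakening.
\end{proof}

\section{Automatizability of resolution}

Fix an integer $k\geq 1$, put
\[
N=(2n+1)^k\qquad\text{and}\qquad\eta=\frac{\gamma}{4nN},
\]
and suppose that $D$ satisfies \eqref{gap}.

\subsection{Width reduction by an extended example}

The following procedure is used only in the analysis, so it may depend on $D$.
To {\em scan} a clause $C$ on an example $\rho$, start with $B=\bot$ and go
through the literals $\ell$ of $C$ in a fixed order.
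\begin{compactitem}
\item If $B\vee\neg\ell$ is $(1-\eta)$-valid, {\em skip} $\ell$ without looking
at $\rho$.
\item Otherwise, {\em probe} $\ell$ by looking up its value in $\rho$. If it is
true, stop. If it is false, add it to $B$. If it is hidden, leave $B$ as it is.
\end{compactitem}
The scan {\em fails}, and stops, once it has made $k$ probes without finding a
true literal. Note that $B$ is always witnessed false on $\rho$.

\begin{lemma}\label{scan}
For any clause $C$, the scan of $C$ on an example from $M_\mu(D)$ fails with
probability at most $(1-\mu\beta)^k$.
\end{lemma}
\begin{proof}
The outcomes of the probes so far determine $B$ and the next literal $\ell$ to be
probed. Condition on any possible sequence of outcomes after which another probe
is made. This event says exactly that $x$ falsifies $B$, and that the mask
reveals the variables of $B$ and hides the other probed variables. The mask is
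independent of $x$ and has independent coordinates. So $x$ is now distributed as
$D$ conditioned on $\neg B$, and $\ell$ is revealed with probability $\mu$,
independently of $x$. Since $|B|<k$ and $\ell$ was not skipped, \eqref{gap} gives
$\Pr[\ell\mid\neg B]\geq\beta$. Hence each probe finds a true literal with
probability at least $\mu\beta$, whatever the earlier outcomes were.
\end{proof}

When the scan does not fail, the extended example either satisfies the clause or
makes it narrow.

\begin{lemma}\label{narrow}
Let $\psi$ be a CNF containing every $(1-2n\eta)$-valid clause of width at most
$k$, and let $\sigma$ be an extension of $\rho$ that satisfies every unit clause
of $\psi|_\rho$. Suppose that the scan of $C$ on $\rho$ does not fail and that
$C$ is not witnessed true on $\sigma$. Then $C|_\sigma$ has width less than $k$.
If moreover $C$ is $(1-\eta)$-valid, then $C|_\sigma$ is a clause of
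$\psi|_\sigma$.
\end{lemma}
\begin{proof}
No literal of $C$ is true in $\rho$, so the scan reaches the end of $C$, and the
probed literals form a subclause $L$ of width less than $k$. Each other literal
$\ell$ of $C$ was skipped on account of a $(1-\eta)$-valid clause
$B_\ell\vee\neg\ell$, where $B_\ell\subseteq L$ is witnessed false on $\rho$.
This clause has width at most $k$, so it is in $\psi$. Either $\ell$ is already
false in $\rho$, or it is hidden and $\neg\ell$ is a unit clause of $\psi|_\rho$.
In both cases $\ell$ is false in $\sigma$. Thus $C|_\sigma=L|_\sigma$.

Next, $C$ and the at most $n$ clauses $B_\ell\vee\neg\ell$ together imply $L$. If
$C$ is $(1-\eta)$-valid, it follows that $L$ is false with probability at most
$(n+1)\eta\leq 2n\eta$, and so $L$ is in $\psi$.
\end{proof}

\subsection{Learning the clauses and testing the query}

\begin{algorithm}[t]
\DontPrintSemicolon
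\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{CNF $\varphi$, width $k$, parameters $\mu,\epsilon,\gamma,\delta$, and
$m_0+m_1$ examples from $M_\mu(D)$, where
$m_0=\big\lceil\frac{8N^2}{\gamma^2\mu^{2\min(k,n)}}\ln\frac{4N}{\delta}\big\rceil$
and $m_1=\big\lceil\frac{1}{2\gamma^2}\ln\frac{2}{\delta}\big\rceil$.}
\Output{{\em Accept} or {\em Reject}}
\Begin{
\ForEach{clause $C$ of width at most $k$}{
  $f_C\leftarrow$ the fraction of the first $m_0$ examples on which $C$ is
  witnessed false.\;
}
$\psi\leftarrow$ the conjunction of those $C$ with
$f_C/\mu^{|C|}\leq\frac{3\gamma}{4N}$.\;
\ForEach{example $\rho$ among the last $m_1$}{
  Extend $\rho$ to $\sigma$ by setting each variable that occurs in a unit clause
  of $\psi|_\rho$ so as to satisfy one such clause.\;
  Mark $\rho$ as {\em refuted} if $(\varphi\wedge\psi)|_\sigma$ has a refutation
  of width at most $k$.\;
}
\Return{{\em Accept} if at most $\epsilon m_1$ of these examples are unrefuted,
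and {\em Reject} otherwise.}
}
\caption{Learn, fill in, and refute}\label{alg}
\end{algorithm}

\paragraph{Analysis of Algorithm~\ref{alg}.}
The first stage supplies the CNF that Lemma~\ref{narrow} asks for.

\begin{lemma}\label{learn}
With probability at least $1-\delta/2$, the learned CNF $\psi$ is
$(1-\gamma)$-valid and contains every $(1-2n\eta)$-valid clause of width at most
$k$.
\end{lemma}
\begin{proof}
The quantity $f_C/\mu^{|C|}$ is an average of $m_0$ independent variables with
values in $[0,\mu^{-|C|}]$ and expectation $\Pr[\neg C]$. By Hoeffding's
inequality and a union bound, all of these at most $N$ estimates are accurate to
within $\frac{\gamma}{4N}$, except with probability $\delta/2$. In that case every
clause with $\Pr[\neg C]\leq\frac{\gamma}{2N}=2n\eta$ is kept. Also, every kept
clause has $\Pr[\neg C]\leq\gamma/N$, and so $\Pr[\neg\psi]\leq\gamma$.
\end{proof}

\begin{theorem}\label{general}
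Suppose that $D$ satisfies \eqref{gap} and that $p(1-\mu\beta)^k\leq\gamma$.
Consider the two cases of Theorem~\ref{main}, with $\eta$ in place of $\eta_0$.
With probability at least $1-\delta$, Algorithm~\ref{alg} rejects in the first
case and accepts in the second. Its running time is
$|\varphi|\cdot\mathrm{poly}(N,e^{1/\mu},1/\gamma,\log(1/\delta))$.
\end{theorem}
\begin{proof}
Fix a $\psi$ as in Lemma~\ref{learn}, and consider a fresh example $\rho$ with
underlying assignment $x$.

In the first case, $x$ satisfies $\varphi\wedge\psi$ with probability at least
$\epsilon+\gamma$. Such an $x$ satisfies the unit clauses of $\psi|_\rho$, so it
agrees with $\sigma$. Then $(\varphi\wedge\psi)|_\sigma$ is satisfiable, and
$\rho$ is unrefuted.

In the second case, let $\Pi$ be the promised refutation. By Lemma~\ref{scan} and
a union bound, with probability at least $1-\epsilon+\gamma$ the CNF $\psi_1$ is
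witnessed true on $\rho$ and no scan of a clause of $\Pi$ fails. We claim that
$\rho$ is then refuted. If $\sigma$ falsifies a unit clause of $\psi|_\rho$, this
is clear, since $\psi|_\sigma$ contains $\bot$. Otherwise Lemma~\ref{narrow}
applies to every surviving line, and so the refutation $\Pi|_\sigma$ of
Proposition~\ref{closed} has width less than $k$. Its axioms from $\psi_1$ have
all been dropped, and by the same lemma its axioms from $\psi_0$ have become
clauses of $\psi|_\sigma$. It is therefore a refutation of
$(\varphi\wedge\psi)|_\sigma$, as claimed.

An example is thus unrefuted with probability at least $\epsilon+\gamma$ in the
first case and at most $\epsilon-\gamma$ in the second. By Hoeffding's inequality,
the final count misleads us with probability at most
$e^{-2\gamma^2m_1}\leq\delta/2$, and Lemma~\ref{learn} accounts for the other
$\delta/2$. The time is $|\varphi|\cdot\mathrm{poly}(N,m_0,m_1)$, and to bound
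$m_0$ we use $\mu^{-j}=n^j(n\mu)^{-j}\leq Ne^{1/\mu}$ for $j=\min(k,n)$.
\end{proof}

It remains to substitute the parameters of the main theorem.

\medskip
\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\gamma,\delta\leq 1/2$: if $\gamma>1/2$ the first case is
impossible, and if $\delta>1/2$ we may toss a coin. Take $k=\lfloor w\rfloor$, so
that $\eta_0\leq\eta$. When $|B|<k$ and $\Pr[\neg B]>0$, the correlation gap says
that $\Pr[\ell\mid\neg B]$ is at most $\eta_0$ or at least $\min(\beta,1-\eta_0)$.
Hence \eqref{gap} holds with $\beta'=\beta(1-\eta_0)$ in place of $\beta$. Since
$\eta_0w\leq 1/2$,
\[
p(1-\mu\beta')^k\leq p\,e^{-\mu\beta(1-\eta_0)(w-1)}
\leq e^{3/2}\,p\,e^{-\mu\beta w}
=\frac{e^{3/2}\gamma^2\delta}{\ln(2/\delta)}
\leq\frac{e^{3/2}}{4\ln 4}\,\gamma<\gamma .
\]
So Theorem~\ref{general} applies. Each of $N$, $e^{1/\mu}$, $1/\gamma$ and
$1/\delta$ is at most $n^{O(w)}$, which gives the time bound.
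\end{proof}

\paragraph{Remarks on the algorithm.}
Theorem~\ref{general} asks slightly less than Theorem~\ref{main}. The gap need
only be one-sided, and the width $k=\lceil\frac{1}{\mu\beta}\ln\frac{p}{\gamma}
\rceil$ suffices, so the assumptions on $D$ and $\psi_0$ need not depend on
$\delta$.

Algorithm~\ref{alg} differs from Juba's Learn+RES in two ways. First, we scale the
estimate for $C$ by $\mu^{|C|}$ rather than $\mu^w$, which makes it unbiased at
every width. Second, his algorithm does not extend the examples. It deletes a
literal $\ell$ from a clause $C$ of $\varphi$ whenever $\psi$ contains some
$B\vee\neg\ell$ with $B\vee\ell\subseteq C$, arriving at a CNF $\varphi'$ in which
no such deletion is possible. It then looks for a narrow refutation of
$(\varphi'\wedge\psi)|_\rho$.

For $\psi$ as in Lemma~\ref{learn}, our proof covers that test as well. The first
case is unchanged, because $\varphi\wedge\psi$ implies $\varphi'$. In the second
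case, shortening axioms does not lengthen a refutation, so we may take $\Pi$ to
refute $\psi_0\wedge\psi_1\wedge\varphi'$. A scan never skips a literal of a clause
of $\varphi'$, since a skip would permit another deletion. Hence, when no scan
fails, the clauses of $\varphi'$ that survive in $\Pi|_\sigma$ had width less than
$k$ from the start. Either $\psi|_\rho$ contains two opposite unit clauses, or
cuts with its unit clauses derive all the axioms of $\Pi|_\sigma$ from
$(\varphi'\wedge\psi)|_\rho$ in width $k$. Either way, the search succeeds.

\section{Directions for future research}

Juba's question of whether the correlation gap can be dropped is not answered
here. The gap enters our proof only in Lemma~\ref{scan}, where it ensures that a
literal that cannot be predicted is worth probing. The obstacle is a literal whose
conditional probability is, say, $1/\sqrt{n}$, which is too small for a probe to
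succeed often and too large for a prediction to be safe.

A more modest question is whether $\eta$ can be taken inverse polynomial. It is
quasipolynomially small here because Lemma~\ref{learn} makes all of the learned
clauses true simultaneously, although any one refutation uses few of them.
Finally, Lemmas~\ref{scan} and~\ref{narrow} concern a single clause and make no
reference to rules of inference. They may therefore be useful for other proof
systems that are closed under restrictions, within the limits set by the
cryptographic hardness results of~\cite{juba-eccc}.

\begin{thebibliography}{99}

\bibitem{am20}
A.~Atserias and M.~M\"uller.
Automating resolution is NP-hard.
{\em J. ACM}, 67(5), 2020.

\bibitem{bp96}
P.~Beame and T.~Pitassi.
Simplified and improved resolution lower bounds.
In {\em Proc. 37th FOCS}, pages 274--282, 1996.

\bibitem{galil77}
Z.~Galil.
On resolution with clauses of bounded size.
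{\em SIAM J. Comput.}, 6(3):444--459, 1977.

\bibitem{hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem{juba13}
B.~Juba.
Learning implicitly in reasoning in PAC-Semantics.
arXiv:1209.0056, 2012.

\bibitem{juba-arxiv}
B.~Juba.
PAC quasi-automatizability of resolution over restricted distributions.
arXiv:1304.4633, 2013.

\bibitem{juba-eccc}
B.~Juba.
On non-automatizability in PAC-Semantics.
ECCC Report TR13-094, 2013.

\bibitem{juba15}
B.~Juba.
Restricted distribution automatizability in PAC-Semantics.
In {\em Proc. 6th ITCS}, 2015.

\bibitem{kr97}
R.~Khardon and D.~Roth.
Learning to reason.
{\em J. ACM}, 44(5):697--725, 1997.

\bibitem{kr99}
R.~Khardon and D.~Roth.
Learning to reason with a restricted view.
{\em Machine Learning}, 35(2):95--116, 1999.

\bibitem{michael10}
L.~Michael.
Partial observability and learnability.
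{\em Artificial Intelligence}, 174(11):639--669, 2010.

\bibitem{michael14}
L.~Michael.
Simultaneous learning and prediction.
In {\em Proc. 14th KR}, 2014.

\bibitem{valiant00}
L.~G. Valiant.
Robust logics.
{\em Artificial Intelligence}, 117(2):231--253, 2000.

\end{thebibliography}

\end{document}
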